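\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand{\htop}{h^{\mathrm{top}}}
\newcommand{\cs}{\mathrm{C}^\ast}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}

\title[From groupoid homology to K-theory via the Moore complex]{From isomorphisms in groupoid homology to isomorphisms in K-theory via the Moore complex}
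\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miller's theorem that, for torsion-free ample groupoids satisfying the Baum--Connes conjecture, a proper \'etale correspondence which is invertible on homology is invertible on K-theory. The ABC spectral sequence and the induction functors between Kasparov categories are replaced by an explicit sequence of \'etale groupoids, whose six-term exact sequences reproduce the Moore complex of the nerve.
\end{abstract}

\maketitle

\section{Introduction}

The homology $\H_*(G)$ of an ample groupoid $G$ \cite{CM00, Mat12} comes from an explicit chain complex, and it is natural to ask how much it knows about $\K_*(\cs_r(G))$. Matui's HK conjecture \cite{Mat16} proposed a direct sum formula, which fails in general \cite{Sca20, Dee23}. For torsion-free groupoids there is instead a spectral sequence, due to Proietti and Yamashita \cite{PY22}. Miller \cite{MilIso} showed that in this setting homology detects isomorphisms in K-theory. Our purpose is to prove his theorem by more elementary means.

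Write $\mu_G \colon \Ktop_*(G) \to \K_*(\cs(G))$ for the assembly map into the full $\cs$-algebra and $\lambda_G \colon \K_*(\cs(G)) \to \K_*(\cs_r(G))$ for the canonical map. The Baum--Connes conjecture for $G$ says that $\lambda_G \mu_G$ is bijective, as it is for amenable $G$ \cite{Tu99}. When it holds, a proper \'etale correspondence $\Omega \colon G \to H$ induces the map
\begin{equation}\label{induced map}
\Omega_r = \lambda_H \circ \K_*(\cs(\Omega)) \circ \mu_G \circ (\lambda_G \mu_G)^{-1} \colon \K_*(\cs_r(G)) \to \K_*(\cs_r(H)).
\end{equation}
This is the map considered by Miller, since the full assembly maps intertwine his map on topological K-theory with $\K_*(\cs(\Omega))$ \cite[Example 5.11]{MilIso}.

\begin{thmx}[Miller \cite{MilIso}; see Corollary \ref{main corollary}]\label{main theorem}
Let $\Omega \colon G \to H$ be a proper \'etale correspondence of ample groupoids, with $G$, $H$ and $\Omega$ second countable and Hausdorff. Assume that $G$ and $H$ have torsion-free isotropy and satisfy the Baum--Connes conjecture. If $\H_*(\Omega) \colon \H_*(G) \to \H_*(H)$ is an isomorphism, then so is
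\[ \Omega_r \colon \K_*(\cs_r(G)) \to \K_*(\cs_r(H)). \]
If $\cs(\Omega)$ descends to a correspondence $\cs_r(\Omega)$ of the reduced algebras, then $\Omega_r = \K_*(\cs_r(\Omega))$.
\end{thmx}

The proof in \cite{MilIso} uses Meyer's ABC spectral sequence \cite{Mey08}, which is built from non-canonical choices in the triangulated category $\KK^G$. Comparing the choices for $G$ and $H$ takes four steps: constructing an induction functor $\KK^H \to \KK^G$ with a natural transformation of crossed products \cite{MilKK}, making localisations and derived functors functorial, doing the same for the spectral sequence and its convergence, and identifying the map on the second sheet with $\H_*(\Omega)$. The later work of Li and Miller \cite{LM26} follows the same strategy. Proietti and Yamashita \cite{PY25} have also expressed $\Ktop_*(G)$ through a colimit over the nerve, by enhancing $\KK^G$ to a stable $\infty$-category.

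We avoid these steps by writing down groupoids to which $\Omega$ can be applied directly. Let $G(B_n)$ consist of the tuples $(t,x,g,y)$ in which $t \in (0,1]^{n+1}$ has largest coordinate $1$, $g \in G$, and $x$ and $y$ are $(n+1)$-tuples of arrows with ranges $r(g)$ and $s(g)$, subject to the rule
\[ x_i = g y_i \quad \text{whenever } t_i = 1. \]
Put $L_n(G) = \K_{*-n}(\cs(G(B_n)))$, and let $(M_n(G), d_n)$ be the Moore complex of the simplicial abelian group $C_c(G^\bullet, \Z)$, which computes $\H_*(G)$.

\begin{thmx}[see Propositions \ref{triangles} and \ref{naturality} and Theorem \ref{model}]\label{model intro}
For a second countable Hausdorff ample groupoid $G$ there are periodic exact sequences
\[ \cdots \to L_{n-1}(G) \xrightarrow{i} L_n(G) \xrightarrow{j} M_n(G) \xrightarrow{\partial} L_{n-1}(G) \to \cdots \]
with $j \partial = d_n$. A proper \'etale correspondence induces maps between these sequences. If $G$ has torsion-free isotropy, then $\varinjlim L_n(G) \cong \Ktop_*(G)$.
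\end{thmx}

Theorem \ref{main theorem} then comes down to the five lemma. Apart from its last assertion, Theorem \ref{model intro} needs only the K-theory of $\cs$-algebras. Equivariant KK-theory is used for one groupoid at a time, through the same description of the assembly map \cite{BP24} from which \cite{MilIso} starts. No result of \cite{MilIso}, \cite{MilKK}, \cite{Mey08} or \cite{PY22} enters the proofs. We do not revisit the further results of \cite{MilIso} on general triangulated categories, coefficients and torsion.

The construction has several precedents. The algebras $A(B_n)$ of Section \ref{model section} are variants of those attached by Kasparov and Skandalis to simplicial complexes \cite{KS91}, the complex here being Milnor's join of $n+1$ copies of $G$ \cite{Miln56}. The algebras $A(C_n)$ are a concrete form of the phantom towers of \cite{Mey08, PY22}, and Lemma \ref{vanishing} is a homotopy colimit argument in the manner of \cite{MN06}. The use of a section of $\Omega \to \Omega/H$ is taken from \cite[Proposition 3.22]{MilIso}. Our contribution is to realise the tower by groupoids on which correspondences act, and to recognise its layers as the Moore complex.

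\section{The assembly map for torsion-free ample groupoids}\label{assembly section}

From now on all spaces and groupoids are second countable, locally compact and Hausdorff, and all groupoids are \'etale. We call a groupoid \textit{torsion-free} if its isotropy groups are. Groupoid $\cs$-algebras and crossed products are full unless marked otherwise, and $\K_*$ is graded by $\Z/2$. A surjective local homeomorphism onto a totally disconnected space has a continuous section, since the base can be partitioned into compact open sets which admit sections. Any such section is an open embedding.

A $G$-$\cs$-algebra is \textit{proper} if it is a $G \ltimes Y$-$\cs$-algebra for some proper $G$-space $Y$. In the Kasparov category $\KK^G$ of separable $G$-$\cs$-algebras, let $\fP$ be the smallest triangulated subcategory which contains the proper algebras and is closed under countable direct sums. Let $\fN$ consist of the algebras which become zero in $\KK^Q$ for every proper open subgroupoid $Q \subseteq G$.

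\begin{thm}[{B\"onicke--Proietti \cite[Theorems B and C]{BP24}}]\label{BP}
There are no non-zero morphisms from $\fP$ to $\fN$, and each $A \in \KK^G$ receives a morphism $PA \to A$ with $PA \in \fP$ and cone in $\fN$. The resulting map $\K_*(G \ltimes_r PA) \to \K_*(G \ltimes_r A)$ is naturally isomorphic to the Baum--Connes assembly map with coefficients in $A$.
\end{thm}

It follows formally that $P$ is a triangulated functor \cite[Proposition 2.9]{MN06}. It preserves countable direct sums because $\fP$ and $\fN$ are closed under them. Full and reduced crossed products coincide for proper algebras, so they have the same K-theory on $\fP$. We may therefore write the full assembly map as
\[ \mu \colon \Ktop_*(G;A) = \K_*(G \ltimes PA) \to \K_*(G \ltimes A), \]
with $\mu_G$ the case $A = C_0(G^0)$. It is bijective for $A \in \fP$, and its domain vanishes for $A \in \fN$. Both sides commute with countable direct sums. They have long exact sequences, compatible with $\mu$, for exact triangles and in particular for \textit{semisplit} extensions, meaning those with an equivariant completely positive contractive section.

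Torsion-freeness is used only through the next lemma.

\begin{lem}\label{vanishing}
Let $G$ be a torsion-free ample groupoid and let $A_0 \to A_1 \to \cdots$ be morphisms in $\KK^G$, of either degree, which all vanish in $\KK^{G^0}$. Then $\varinjlim \Ktop_*(G;A_n) = 0$.
\end{lem}

\begin{proof}
After suspending some of the $A_n$ we may assume that all degrees are even. The morphisms define an endomorphism $u$ of $\bigoplus_n A_n$, and the direct limit is the cokernel of $1-u$ on $\Ktop_*(G; \bigoplus_n A_n)$. So it is enough to show that the cone $N$ of $1-u$ lies in $\fN$. Since $u = 0$ in $\KK^{G^0}$, we have $N \cong 0$ in $\KK^{G^0}$.

A proper open subgroupoid $Q$ has finite, hence trivial, isotropy groups. Thus $Q^0 \to Q^0/Q$ is a local homeomorphism onto a totally disconnected Hausdorff space. The image $U$ of a section is an open set meeting every orbit, and $Q|_U = U$. By Morita invariance \cite[Section 7]{LeG99}, restriction $\KK^Q \to \KK^U$ is an equivalence. As $N \cong 0$ in $\KK^U$, the same holds in $\KK^Q$.
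\end{proof}

\section{\'Etale correspondences as pullbacks followed by pushforwards}\label{correspondence section}

\begin{defn}[Proper \'etale correspondence]
An \textit{\'etale correspondence} $\Omega \colon R \to S$ is a space with commuting actions of $R$ on the left and $S$ on the right, where the right action is free and proper and its anchor map is a local homeomorphism. It is \textit{proper} if $\Omega/S \to R^0$ is a proper map.
\end{defn}

A proper \'etale correspondence gives a proper $\cs$-correspondence $\cs(\Omega)$, compatibly with composition \cite[Section 7]{AKM22}. Hence it functorially induces a map $\K_*(\cs(R)) \to \K_*(\cs(S))$. We need two special cases.
\begin{itemize}
\item An $S$-space $Z$ with proper anchor map $p \colon Z \to S^0$ gives a correspondence $S \to S \ltimes Z$ with bispace $S \ltimes Z$. Its map $p^*$ in K-theory is induced by the $*$-homomorphism which pulls back functions.
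\item An \textit{\'etale homomorphism} $\varphi \colon R \to S$, that is, a continuous homomorphism which is a local homeomorphism on units, gives the correspondence $R^0 \times_{S^0} S$. We write $\varphi_*$ for its map in K-theory. We call $\varphi$ an \textit{equivalence} if it is surjective on units and identifies $R$ with $R^0 \times_{S^0} S \times_{S^0} R^0$. The correspondence is then a Morita equivalence, so $\varphi_*$ is bijective.
\end{itemize}
For a totally disconnected space $X$ we have $\K_0(C_0(X)) = \Z[X] := C_c(X,\Z)$ and $\K_1(C_0(X)) = 0$. On such spaces $p^*$ is pullback of functions and $\varphi_*$ is summation over fibres.

The two operations satisfy base change. Given $\varphi$ and $Z$ as above, let $p' \colon Z' = R^0 \times_{S^0} Z \to R^0$ and $\varphi' \colon R \ltimes Z' \to S \ltimes Z$ be the induced maps. Then
\begin{equation}\label{base change}
p^* \circ \varphi_* = \varphi'_* \circ p'^*,
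\end{equation}
because both sides come from the bispace $R^0 \times_{S^0} (S \ltimes Z)$.

They also respect six-term sequences. An open invariant set $U \subseteq S^0$ gives an extension
\[ 0 \to \cs(S|_U) \to \cs(S) \to \cs(S|_{S^0 \setminus U}) \to 0, \]
and so do its preimages in $Z$ and $R^0$. Naturality of the six-term sequence is clear for $p^*$. For $\varphi_*$, let $\tilde S$ be the pullback of $S$ along $R^0 \sqcup S^0 \to S^0$. The evident \'etale homomorphisms $R \to \tilde S \leftarrow S$ are injective on units, so summation over fibres defines $*$-homomorphisms
\begin{equation}\label{zigzag}
\cs(R) \xrightarrow{a} \cs(\tilde S) \xleftarrow{b} \cs(S).
\end{equation}
Composing with the equivalence $\tilde S \to S$ shows that $b_*$ is bijective and $\varphi_* = b_*^{-1} a_*$. The same holds over $U$ and over its complement. Since $a$ and $b$ are morphisms of extensions, naturality follows.

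For an ample groupoid $G$, let $G^n$ be the space of composable $n$-tuples. The faces $d_k$ and degeneracies $s_k$ of the nerve are local homeomorphisms, so $\Z[G^\bullet]$ is a simplicial abelian group. Its homology is $\H_*(G)$. The map $\H_*(\Omega)$ of a proper \'etale correspondence $\Omega \colon G \to H$ is obtained as follows \cite[Theorem 3.5]{MilHom}. Lift the pullback $\Z[G^0] \to \Z[\Omega/H]$ in any way to a $G$-equivariant chain map
\[ \Z[G^{\bullet+1}] \to \Z[\Omega] \otimes_H \Z[H^{\bullet+1}] = \Z[\Omega \times_{H^0} H^\bullet] \]
from the bar resolution of $G$ to the induced bar resolution of $H$. Then take $G$-coinvariants and push forward along the projection to $H^\bullet$.

\begin{lem}\label{span}
Let $\Omega \colon G \to H$ be a proper \'etale correspondence of ample groupoids, let $p \colon Z = \Omega/H \to G^0$ be the anchor map and put $G' = G \ltimes Z$. There is an \'etale homomorphism $\varphi \colon G' \to H$ such that $\K_*(\cs(\Omega)) = \varphi_* p^*$ and $\H_*(\Omega)$ is induced by
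\begin{equation}\label{chain map}
\Z[G^\bullet] \xrightarrow{p^*} \Z[(G')^\bullet] \xrightarrow{\varphi_*} \Z[H^\bullet].
\end{equation}
\end{lem}

\begin{proof}
The space $Z$ is Hausdorff and totally disconnected, so the local homeomorphism $\Omega \to Z$ has a section $\kappa$. As $H$ acts freely and properly, the equation
\[ g \cdot \kappa(z) = \kappa(g \cdot z) \cdot \varphi(g,z) \]
defines a continuous homomorphism $\varphi \colon G' \to H$. On units it is $\kappa$ followed by the right anchor map, so it is \'etale. The map $(z,h) \mapsto \kappa(z) \cdot h$ is an isomorphism of bispaces $Z \times_{H^0} H \cong \Omega$, which proves the claim about K-theory.

For homology, the local homeomorphisms $(G')^{n+1} \to \Omega \times_{H^0} H^n$ given by
\[ (\gamma_0, \dots, \gamma_n) \mapsto \bigl(\kappa(r(\gamma_0)) \cdot \varphi(\gamma_0), \varphi(\gamma_1), \dots, \varphi(\gamma_n)\bigr) \]
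are $G$-equivariant and commute with the faces and the augmentations to $Z$. Pulling back to $(G')^{n+1}$ and pushing forward along these maps is therefore a lift as above. Passing to coinvariants and projecting to $H^n$ removes the first entry on each side, which leaves \eqref{chain map}.
\end{proof}

\section{Groupoids over a cube and the Moore complex}\label{cube section}

Let $G$ be an ample groupoid. For $n \geq 0$ let $E_n$ be the space of tuples $x = (x_0, \dots, x_n)$ of arrows with a common range $r(x)$, on which $G$ acts by left multiplication. Let $C_n = (0,1]^{n+1}$, with coordinates $t_0, \dots, t_n$. We take $E_{-1} = G^0$ and let $C_{-1}$ be a point.

\begin{defn}[The groupoid over a subset of the cube]
For a locally closed set $T \subseteq C_n$, let
\[ G(T) = \{ (t,x,g,y) \in T \times (E_n \times_{G^0} G \times_{G^0} E_n) \mid x_i = g y_i \text{ whenever } t_i = 1 \}, \]
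with product $(t,x,g,y)(t,y,g',z) = (t,x,gg',z)$. We put $h_q(T) = \K_q(\cs(G(T)))$, and write $h^G_q(T)$ when the groupoid needs to be named.
\end{defn}

The condition on the $i$th coordinate says that $t_i < 1$ or $x_i^{-1} g y_i \in G^0$, so it is open. Thus $G(T)$ is an \'etale groupoid with unit space $T \times E_n$. Note that $G(C_{-1}) = G$. The coordinate $t$ is constant on orbits, so each closed subset $F \subseteq T$ gives an exact sequence
\begin{equation}\label{les}
\cdots \to h_q(T \setminus F) \to h_q(T) \to h_q(F) \xrightarrow{\delta} h_{q-1}(T \setminus F) \to \cdots.
\end{equation}

Let $T \subseteq C_{n-1}$ be locally closed and fix $0 \leq k \leq n$. For an interval $J \subseteq (0,1]$, let $T_J \subseteq C_n$ be obtained by inserting a factor $J$ in position $k$. Erasing $x_k$ and $y_k$ defines an \'etale homomorphism
\[ d_k \colon G(T_J) \to J \times G(T). \]
For $J = (0,1)$ there is no condition on $x_k$ and $y_k$, so $d_k$ is an equivalence. We obtain an isomorphism
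\[ \tau \colon h_q(T) \xrightarrow{\ \cong\ } \K_{q-1}\bigl(\cs((0,1) \times G(T))\bigr) \xrightarrow{(d_k)_*^{-1}} h_{q-1}(T_{(0,1)}), \]
where the first arrow is the boundary map for the cone $\cs((0,1] \times G(T))$. Now take $J = (0,1]$. Naturality of six-term sequences under $d_k$ says that the boundary map for $T_{\{1\}} \subseteq T_{(0,1]}$ is the composition
\begin{equation}\label{boundary}
\delta \colon h_q(T_{\{1\}}) \xrightarrow{(d_k)_*} h_q(T) \xrightarrow{\ \tau\ } h_{q-1}(T_{(0,1)}).
\end{equation}

Over the vertex $v_n = \{(1, \dots, 1)\} \subseteq C_n$ we have $G(v_n) = G \ltimes E_n$. The orbit map
\[ E_n \to G^n, \qquad x \mapsto (x_0^{-1} x_1, \dots, x_{n-1}^{-1} x_n), \]
read as $x_0 \mapsto s(x_0)$ for $n = 0$, defines an equivalence from $G(v_n)$ to the space $G^n$. Therefore
\begin{equation}\label{vertex}
h_0(v_n) = \Z[G^n], \qquad h_1(v_n) = 0.
\end{equation}
The orbit map turns erasure of $x_k$ into the $k$th face of the nerve, so $(d_k)_* \colon h_0(v_n) \to h_0(v_{n-1})$ is the face map $d_k$ of $\Z[G^\bullet]$.

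For $0 \leq k \leq n$ put
\[ F_{n,k} = (0,1]^k \times \{1\}^{n+1-k} \subseteq C_n, \qquad M_{n,k} = \bigcap_{i<k} \ker d_i \subseteq \Z[G^n]. \]
The groups $M_n = M_{n,n}$ with differentials $(-1)^n d_n$ form the \textit{Moore complex}, whose inclusion into $\Z[G^\bullet]$ is an isomorphism on homology \cite[Theorem 8.3.8]{Wei94}. The signs do not affect cycles or boundaries, and we drop them.

\begin{lem}\label{faces}
For $0 \leq k \leq n$ we have $h_1(F_{n,k}) = 0$, and restriction to $v_n$ is an isomorphism of $h_0(F_{n,k})$ onto $M_{n,k}$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k = 0$ being \eqref{vertex}. Let $k < n$ and insert a coordinate into $T = F_{n-1,k}$ in position $k$. Then $T_{\{1\}} = F_{n,k}$ and $T_{(0,1]} = F_{n,k+1}$. The map $(d_k)_*$ commutes with restriction to the vertices. By \eqref{boundary} and the inductive hypothesis, \eqref{les} therefore reads
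\[ 0 \to h_0(F_{n,k+1}) \to M_{n,k} \xrightarrow{d_k} M_{n-1,k} \to h_1(F_{n,k+1}) \to 0. \]
The kernel of $d_k$ here is $M_{n,k+1}$. The simplicial identities $d_i s_k = s_{k-1} d_i$ for $i < k$ and $d_k s_k = \mathrm{id}$ show that $s_k$ maps $M_{n-1,k}$ into $M_{n,k}$ and is a section of $d_k$. So the cokernel is zero.
\end{proof}

Let $B_n = \{ t \in C_n \mid \max_i t_i = 1 \}$, with $B_{-1} = \emptyset$, and put $L_n = L_n(G) = h_{*-n}(B_n)$. From here on, $\tau$ always inserts the last coordinate.

\begin{prop}\label{triangles}
For $n \geq 0$ there is a periodic exact sequence
\[ \cdots \to L_{n-1} \xrightarrow{i} L_n \xrightarrow{j} M_n \xrightarrow{\partial} L_{n-1} \to \cdots, \]
in which $i$ preserves the grading. For $n \geq 1$ the composition $j \partial \colon M_n \to M_{n-1}$ is $d_n$.
\end{prop}

\begin{proof}
The face $F_{n,n}$ is closed in $B_n$, with complement $B_{n-1} \times (0,1)$. Apply \eqref{les}, using $\tau$ for the complement and Lemma \ref{faces} for the face. This gives the sequence, with $\partial = \tau^{-1} \delta$ and with $j$ the restriction to $v_n$.

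To compute $\partial$, restrict from $B_n$ to the closed subset $B_{n-1} \times (0,1]$, which still contains the open set $B_{n-1} \times (0,1)$. By naturality of $\delta$ and \eqref{boundary}, $\partial$ is the composition
\[ h_0(F_{n,n}) \to h_0(B_{n-1} \times \{1\}) \xrightarrow{(d_n)_*} h_0(B_{n-1}). \]
Restricting to the vertices gives $j \partial = d_n$.
\end{proof}

\begin{prop}\label{naturality}
A proper \'etale correspondence $\Omega \colon G \to H$ of ample groupoids induces maps $\Omega_T \colon h^G_*(T) \to h^H_*(T)$ which commute with $\tau$ and with the maps in \eqref{les}. For $T = C_{-1}$ this map is $\K_*(\cs(\Omega))$, and for $T = v_n$ it is \eqref{chain map}.
\end{prop}

\begin{proof}
Take $G' = G \ltimes Z$ and $\varphi$ from Lemma \ref{span}. An arrow of $G'$ is determined by its range and its image in $G$, so
\[ G'(T) = G(T) \ltimes \bigl(T \times (E_n \times_{G^0} Z)\bigr). \]
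The anchor map of this action is a pullback of $p$, hence proper. Applying $\varphi$ to every arrow in a tuple gives an \'etale homomorphism $G'(T) \to H(T)$. We let $\Omega_T$ be the resulting composition
\[ h^G_*(T) \xrightarrow{p^*} h^{G'}_*(T) \xrightarrow{\varphi_*} h^H_*(T), \]
and do likewise for the products with an interval $J$. Both factors respect six-term sequences by Section \ref{correspondence section}. Both also commute with the maps induced by the $d_k$ and by the orbit maps behind \eqref{vertex}. For $p^*$ this is \eqref{base change}, and for $\varphi_*$ the squares of groupoid homomorphisms already commute. All the assertions follow.
\end{proof}

In particular, $\Omega$ maps the sequences of Proposition \ref{triangles} for $G$ to those for $H$. Writing $L(G) = \varinjlim (L_n(G), i)$, we obtain a graded homomorphism $L(\Omega) \colon L(G) \to L(H)$.

\section{A model for topological K-theory}\label{model section}

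We first map $L(G)$ to $\K_*(\cs(G))$. Let $O_n = (0,1)^{n+1} = C_n \setminus B_n$. For $X = O, C, B$ the set $X_{n-1} \times (0,1)$ is open in $X_n$. Let $i \colon h_{q+1}(X_{n-1}) \to h_q(X_n)$ be $\tau$ followed by the map induced by this inclusion, which agrees with our earlier notation when $X = B$. We get a diagram with exact rows:
\begin{equation}\label{ladder}
\begin{tikzcd}[column sep = 1.6em]
h_{q+1}(C_{n-1}) \arrow[r] \arrow[d, "i"] & h_{q+1}(B_{n-1}) \arrow[r, "\delta"] \arrow[d, "i"] & h_q(O_{n-1}) \arrow[r] \arrow[d, "i", "\cong"'] & h_q(C_{n-1}) \arrow[d, "i"] \\
h_q(C_n) \arrow[r] & h_q(B_n) \arrow[r, "\delta"] & h_{q-1}(O_n) \arrow[r] & h_{q-1}(C_n).
\end{tikzcd}
\end{equation}
The outer squares commute. The middle square commutes up to the universal sign that arises from moving a suspension past a boundary map. We change the signs of the maps $\delta$, recursively in $n$ and independently of $G$, so that it commutes as well. Since $O_{-1} = C_{-1}$, the direct limit of these maps is a homomorphism
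\[ \epsilon_G \colon L(G) \to \varinjlim h_{*-n-1}(O_n) = \K_*(\cs(G)). \]
By Proposition \ref{naturality},
\begin{equation}\label{epsilon natural}
\epsilon_H \circ L(\Omega) = \K_*(\cs(\Omega)) \circ \epsilon_G.
\end{equation}

To recognise $\epsilon_G$ as the assembly map we write $\cs(G(T))$ as a crossed product. Let $R(T) \subseteq G(T)$ be the subgroupoid on which $g$ is a unit, and let $A(T) = \cs(R(T))$. As an open subgroupoid of the proper groupoid $T \times (E_n \times_{G^0} E_n)$, the groupoid $R(T)$ is amenable. Hence $A(T)$ is the closure of $C_c(R(T))$ in $C_0(T, \cK(\ell^2 E_n))$, where $\ell^2 E_n$ is the Hilbert $C_0(G^0)$-module of the local homeomorphism $E_n \to G^0$.

Left multiplication on $x$ and $y$ is an action of $G$ on $R(T)$ by isomorphisms, and $(t,x,g,y) \mapsto ((t,x,gy),g)$ identifies $G(T)$ with the semidirect product. The full $\cs$-algebra of a semidirect product is the full crossed product, by the evident map on compactly supported functions \cite{HKQW23}. So
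\[ h_q(T) = \K_q(G \ltimes A(T)), \]
naturally for inclusions of open subsets and restrictions to closed subsets. Put $\htop_q(T) = \Ktop_q(G; A(T))$, with assembly map $\mu \colon \htop_q(T) \to h_q(T)$.

The isomorphism $\tau$ is also defined equivariantly. Writing $\Sigma$ for suspension, we have
\begin{equation}\label{stabilisation}
A(T \times (0,1)) = \Sigma A(T) \otimes_{G^0} \cK(\ell^2 G).
\end{equation}
For the equivalence $d_n$, the diagram \eqref{zigzag} is obtained by applying $G \ltimes (\Sigma A(T) \otimes_{G^0} -)$ to the equivariant full corner inclusions
\[ \cK(\ell^2 G) \to \cK(\ell^2(G \sqcup G^0)) \leftarrow C_0(G^0). \]
Thus $\tau$ is induced by an invertible odd morphism from $A(T)$ to $A(T \times (0,1))$ in $\KK^G$. It therefore acts on $\htop$ too, and commutes with $\mu$.

\begin{lem}\label{algebras}
For $n \geq 0$ the following hold.
\begin{enumerate}[label=(\roman*)]
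\item The restrictions $A(C_n) \to A(B_n)$ and $A(B_n) \to A(F_{n,n})$ are semisplit.
\item $A(B_n)$ lies in $\fP$.
\item The inclusion $A(C_{n-1} \times (0,1)) \to A(C_n)$ vanishes in $\KK^{G^0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $|t| = \max_i t_i$. In the two cases, extend an operator-valued function $f$ by
\[ t \mapsto |t| \, f(t/|t|) \qquad \text{and} \qquad t \mapsto t_n \, f(t_0, \dots, t_{n-1}, 1). \]
These functions vanish at infinity. A coordinate of $t$ equal to $1$ is still $1$ in the argument of $f$, so they lie in $A(C_n)$ and $A(B_n)$ respectively. Both formulas are equivariant, completely positive and contractive.

(ii) On $R(F_{n,n})$ we have $x_n = y_n$. This coordinate makes $A(F_{n,n})$ an algebra over the proper $G$-space $E_0 = G$, so $A(F_{n,n}) \in \fP$. By \eqref{stabilisation}, the kernel of $A(B_n) \to A(F_{n,n})$ is isomorphic to $\Sigma A(B_{n-1})$ in $\KK^G$. Now use (i) and induction, starting from $A(B_{-1}) = 0$.

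(iii) Cut both algebras down to the clopen set of units on which $x_n \in G^0$. An arrow of $R(C_n)$ between two such units automatically has $x_n = y_n$. So the corner in $A(C_n)$ is the cone $C_0((0,1], A(C_{n-1}))$, which is zero in $\KK^{G^0}$. The corner in $A(C_{n-1} \times (0,1))$ is full, because there the chosen units meet every orbit. Its inclusion is therefore invertible in $\KK^{G^0}$. After composing with this invertible morphism, the map in (iii) factors through the cone.
\end{proof}

\begin{thm}\label{model}
For a torsion-free ample groupoid $G$ there is an isomorphism $\theta_G \colon L(G) \to \Ktop_*(G)$ with $\mu_G \circ \theta_G = \epsilon_G$.
\end{thm}

\begin{proof}
By Lemma \ref{algebras}(i) and \eqref{stabilisation}, the diagram \eqref{ladder} exists for $\htop$ as well, and $\mu$ maps it to the diagram for $h$. Since $A(C_{-1}) = C_0(G^0)$, taking direct limits gives a commutative square
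\[ \begin{tikzcd}
\varinjlim \htop_{*-n}(B_n) \arrow[r, "\delta"] \arrow[d, "\mu"'] & \Ktop_*(G) \arrow[d, "\mu_G"] \\
L(G) \arrow[r, "\epsilon_G"] & \K_*(\cs(G)).
\end{tikzcd} \]
The left arrow is bijective by Lemma \ref{algebras}(ii). Direct limits are exact, so the top arrow lies in a long exact sequence whose remaining terms are the groups $\varinjlim \htop_{*-n}(C_n)$. These vanish by Lemma \ref{algebras}(iii) and Lemma \ref{vanishing}. Hence the top arrow is bijective, and we take $\theta_G = \delta \circ \mu^{-1}$.
\end{proof}

\section{From homology isomorphisms to K-theory isomorphisms}\label{final section}

\begin{prop}\label{five lemma}
Let $\Omega \colon G \to H$ be a proper \'etale correspondence of ample groupoids. If $\H_*(\Omega)$ is an isomorphism, then so is $L(\Omega)$.
\end{prop}

\begin{proof}
The sequences of Proposition \ref{triangles} form an exact couple whose differential is that of the Moore complex. Put $D_n(G) = i(L_n(G)) \subseteq L_{n+1}(G)$, with $D_n(G) = 0$ for $n < 0$. The derived couple \cite[Section 5.9]{Wei94} consists of exact sequences
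\[ \H_{n+1}(G) \to D_{n-1}(G) \to D_n(G) \to \H_n(G) \to D_{n-2}(G), \]
with maps $[c] \mapsto \partial c$, the restriction of $i$, and $i(a) \mapsto [j(a)]$. By Proposition \ref{naturality} and Lemma \ref{span}, $\Omega$ maps this sequence to the one for $H$, and acts on the homology terms by $\H_*(\Omega)$. By the five lemma and induction on $n$, each map $D_n(G) \to D_n(H)$ is bijective. The direct limit of these maps is $L(\Omega)$.
\end{proof}

\begin{cor}\label{main corollary}
Let $\Omega \colon G \to H$ be a proper \'etale correspondence of torsion-free ample groupoids such that $\H_*(\Omega)$ is an isomorphism. Then there is an isomorphism $\Phi \colon \Ktop_*(G) \to \Ktop_*(H)$ with
\[ \mu_H \circ \Phi = \K_*(\cs(\Omega)) \circ \mu_G. \]
If $G$ and $H$ satisfy the Baum--Connes conjecture, then $\Omega_r$ is an isomorphism, and it equals $\K_*(\cs_r(\Omega))$ whenever $\cs(\Omega)$ descends to the reduced algebras.
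\end{cor}

\begin{proof}
Put $\Phi = \theta_H \circ L(\Omega) \circ \theta_G^{-1}$. This is an isomorphism by Theorem \ref{model} and Proposition \ref{five lemma}, and the displayed identity follows from \eqref{epsilon natural}. Under the Baum--Connes conjecture, substituting the identity into \eqref{induced map} gives
\[ \Omega_r = (\lambda_H \mu_H) \circ \Phi \circ (\lambda_G \mu_G)^{-1}, \]
a composition of isomorphisms. Finally, if $\cs(\Omega)$ descends, then $\lambda_H \circ \K_*(\cs(\Omega)) = \K_*(\cs_r(\Omega)) \circ \lambda_G$, and \eqref{induced map} becomes $\Omega_r = \K_*(\cs_r(\Omega))$.
\end{proof}

\end{document}
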